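\documentclass[11pt, onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\colspan}{colspan}
\newcommand{\Tx}{\mathrm{Tx}}
\newcommand{\Rx}{\mathrm{Rx}}
\newcommand{\DoF}{\mathrm{DoF}_{\textnormal{L-sum}}}

\begin{document}

\title{Linear Degrees of Freedom of the $X$-Channel\\ with Delayed CSIT: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Lashgari, Avestimehr, and Suh that the two-user $X$-channel with delayed channel state information at the transmitters (delayed CSIT) has $\frac65$ linear degrees of freedom. The converse counts the timeslots occupied by the subspace in which two interfering signals align. Decodability requires at least two timeslots per aligned dimension, while delayed CSIT allows at most one timeslot per dimension of interference. The theorem follows by comparing these two bounds. The same count recovers the Rank Ratio Inequality, on which the earlier proof was built, and the upper bound of $\frac97$ for the three-user interference channel.
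\end{abstract}

\section{Introduction}

In the $X$-channel, two transmitters share a wireless medium with two receivers, and each of the four links carries its own message. How many symbols per timeslot can such a network deliver? If the transmitters know the current channel gains, they can make the unwanted signals overlap at each receiver. This technique, interference alignment, yields $\frac43$ degrees of freedom (DoF)~\cite{IA,mimox}.

Under fast fading, the gains have changed by the time they are fed back. Maddah-Ali and Tse~\cite{MAT} discovered that such delayed CSIT still increases the DoF of the multi-antenna broadcast channel, and Maleki, Jafar, and Shamai~\cite{retro} found gains for distributed transmitters as well. For the $X$-channel, Ghasemi, Motahari, and Khandani~\cite{GMK} constructed a linear scheme with $\frac65$ DoF. Lashgari, Avestimehr, and Suh~\cite{LAS} then proved that no linear scheme does better.

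The converse in~\cite{LAS} rests on the Rank Ratio Inequality: the signals of two distributed transmitters span at most $\frac32$ times as many dimensions at one receiver as at the other. That inequality is derived from three intermediate estimates~\cite[Lemma~5]{LAS}. The first compares the growth of the ranks at the two receivers, timeslot by timeslot. The second bounds the excess by the number of single-transmitter equations that the unintended receiver can extract. The third bounds that number by means of Frobenius's rank inequality.

Our contribution is a proof that needs none of these estimates. Suppose that $M$ symbols are sent to one receiver, and let $\mathcal Z$ be the intersection of the two interference spaces that they create at the other. We ask \emph{in how many timeslots $\mathcal Z$ is nonzero}, and show that
\begin{equation}\label{eq:idea}
2\dim\mathcal Z\;\le\;|\supp\mathcal Z|\;\le\;M-\dim\mathcal Z .
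\end{equation}
The left inequality holds because the intended receiver must separate two copies of $\mathcal Z$ within those timeslots. The right one holds because alignment against an unpredictable gain costs a new linear constraint in each of them. Hence $\dim\mathcal Z\le M/3$, which gives $\frac65$. The converse uses one lemma, which concerns a single receiver, and no linear algebra beyond rank--nullity.

{\bf Other Related Results.}
Kao and Avestimehr~\cite{KA} extended the theorem to multiple antennas. Theirs is the only other proof of the $\frac65$ bound that we know of, and it too proceeds through a bound on the difference of the ranks at the two receivers and then a bound on their ratio. A broadcast variant of the Rank Ratio Inequality appears in~\cite{LTA}.

Three ingredients of our proof have precedents, and all three are proved here. The achievable scheme is that of~\cite{GMK}, in the form given in~\cite{LAS}. The probabilistic step, that a fresh gain almost surely avoids a prescribed cancellation, is a null-space form of~\cite[Lemma~6]{LAS}. The principle behind the left inequality in~\eqref{eq:idea}, that diagonal channels preserve supports and so decodability limits sparsity, was used by Li and \"Ozg\"ur~\cite[Lemma~2]{LO} to study finite channel diversity with full CSIT. What we add is the right inequality in~\eqref{eq:idea}, and the observation that the two together make up the converse.

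{\bf Notation.}
Arrows mark vectors, and calligraphic letters mark sets and subspaces. The \emph{support} of a subspace $\mathcal Z\subseteq\mathbb C^n$, written $\supp\mathcal Z$, is the set of $t\in\{1,\dots,n\}$ such that some vector of $\mathcal Z$ has a nonzero $t$-th entry. Dependence on the block length $n$ is suppressed.

\section{System Model \& Main Results}\label{sec:model}

We work in the model of~\cite{LAS}. The transmitters $\Tx_1,\Tx_2$ and the receivers $\Rx_1,\Rx_2$ have one antenna each. In timeslot $t$, $\Rx_k$ observes
\begin{equation}
y_k(t)=g_{k1}(t)x_1(t)+g_{k2}(t)x_2(t)+z_k(t),
\end{equation}
where the inputs $x_j(t)$ obey an average power constraint and $z_k(t)\sim\mathcal{CN}(0,1)$. The complex gains $g_{kj}(t)$ are i.i.d.\ over $k,j,t$. Their distribution is continuous, so every single value has probability zero. Let $\mathcal G^t$ be the collection of all gains up to time $t$. At time $t$ the receivers know $\mathcal G^t$, and the transmitters know only $\mathcal G^{t-1}$.

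In a linear strategy of block length $n$, $\Tx_j$ holds a symbol vector $\vec x_{kj}\in\mathbb C^{m_{kj}}$ for each $\Rx_k$, and its $n$ inputs are the entries of $V_{1j}\vec x_{1j}+V_{2j}\vec x_{2j}$. The $t$-th row of each precoding matrix $V_{kj}\in\mathbb C^{n\times m_{kj}}$ is a measurable function of $\mathcal G^{t-1}$. Put
\[
G_{kj}=\operatorname{diag}\big(g_{kj}(1),\dots,g_{kj}(n)\big),\qquad \mathcal U_{kj}=\colspan(V_{kj}).
\]
With $k'=3-k$ and $j'=3-j$, the signals that interfere with $\vec x_{kj}$ at $\Rx_k$ span
\[
\mathcal I_{kj}=G_{kj}\mathcal U_{k'j}+G_{kj'}\mathcal U_{kj'}+G_{kj'}\mathcal U_{k'j'} .
\]
The message $\vec x_{kj}$ is \emph{decodable} if the projection of $G_{kj}\mathcal U_{kj}$ onto the orthogonal complement of $\mathcal I_{kj}$ has dimension $m_{kj}$. Since this projection has kernel $\mathcal I_{kj}$, the condition reads
\begin{equation}\label{eq:decode}
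\dim (G_{kj}\mathcal U_{kj})=m_{kj}\qquad\text{and}\qquad G_{kj}\mathcal U_{kj}\cap\mathcal I_{kj}=\{0\}.
\end{equation}
Equivalently, the noiseless outputs of $\Rx_k$ determine $\vec x_{kj}$.

\begin{definition}
A tuple $(d_{11},d_{12},d_{21},d_{22})$ is linearly achievable if there are linear strategies, one for each $n$, that satisfy~\eqref{eq:decode} almost surely and have $m_{kj}/n\to d_{kj}$, for all $k,j$. The maximum of $\sum_{k,j}d_{kj}$ over the closure of the set of such tuples is denoted by $\DoF$.
\end{definition}

We prove the following theorem in Section~\ref{sec:proof}.

\begin{theorem}[Lashgari, Avestimehr, and Suh~\cite{LAS}]\label{thm:main}
The $X$-channel with delayed CSIT has $\DoF=\frac65$.
\end{theorem}

Delayed CSIT enters the converse only through the next lemma, whose proof is in Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:support}
{\bf (Alignment Support Inequality)}
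Let $G_1,G_2$ be the channel matrices from two different transmitters to one receiver. Let $V_1,V_2$ be precoding matrices whose $t$-th rows are functions of $\mathcal G^{t-1}$, and put $\mathcal R_j=\colspan(G_jV_j)$. Then, almost surely,
\begin{equation}\label{eq:support}
|\supp(\mathcal R_1\cap\mathcal R_2)|\;\le\;\dim(\mathcal R_1+\mathcal R_2).
\end{equation}
\end{lemma}

\begin{remark}
The lemma fails with instantaneous CSIT. If each transmitter repeats one symbol and inverts its current gain, then $\mathcal R_1=\mathcal R_2$ is the line through $(1,\dots,1)^\top$, and the two sides of~\eqref{eq:support} are $n$ and $1$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout, we discard the null event on which some gain is zero.

\subsection{Achievability}

The scheme of~\cite{GMK} delivers $a_1,a_2,b$ to $\Rx_1$ and $c,e_1,e_2$ to $\Rx_2$ with the following inputs.
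\[
\begin{array}{c|ccccc}
t&1&2&3&4&5\\ \hline
\Tx_1&a_1&a_2&c&c&p_2\\
\Tx_2&b&b&e_1&e_2&q_1
\end{array}
\]
Here, with $\rho_k(t)=g_{k1}(t)/g_{k2}(t)$,
\[
p_k=\rho_k(1)a_1-\rho_k(2)a_2,\qquad q_k=\frac{e_1}{\rho_k(3)}-\frac{e_2}{\rho_k(4)} .
\]
Each input at $t=5$ involves only past gains and the sender's own symbols. It can be rescaled by a known nonzero factor to meet the power constraint.

Ignore the noise. Then $\Rx_k$ obtains $p_k$ by eliminating $b$ from its first two outputs, and $q_k$ by eliminating $c$ from the next two. The fifth output therefore reveals $p_2$ to $\Rx_1$ and $q_1$ to $\Rx_2$. Now $\Rx_1$ solves for $a_1,a_2$ from $p_1,p_2$, and $\Rx_2$ solves for $e_1,e_2$ from $q_1,q_2$, provided that
\[
\rho_1(t)\rho_2(t+1)\ne\rho_1(t+1)\rho_2(t),\qquad t=1,3.
\]
Given the other gains, each condition excludes one value of $g_{11}(t)$, so both hold almost surely. Finally, $y_1(1)$ gives $b$ and $y_2(3)$ gives $c$. Running the scheme $\lfloor n/5\rfloor$ times shows that $\DoF\ge\frac65$.

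\subsection{Converse}\label{sec:converse}

Take a linear strategy that satisfies~\eqref{eq:decode} almost surely, and let $M_k=m_{k1}+m_{k2}$. The symbols intended for $\Rx_1$ reach $\Rx_2$ in the spaces $\mathcal R_1=G_{21}\mathcal U_{11}$ and $\mathcal R_2=G_{22}\mathcal U_{12}$. By Lemma~\ref{lem:support}, we can fix a channel realization for which both~\eqref{eq:decode} and~\eqref{eq:support} hold. Put
\[
\mathcal Z=\mathcal R_1\cap\mathcal R_2,\qquad r=\dim(\mathcal R_1+\mathcal R_2)=M_1-\dim\mathcal Z .
\]

At $\Rx_1$, consider the two copies of $\mathcal Z$ given by
\[
\mathcal Z_j=G_{1j}G_{2j}^{-1}\mathcal Z\;\subseteq\;G_{1j}\mathcal U_{1j},\qquad j=1,2.
\]
Both have the same dimension and support as $\mathcal Z$, because $G_{1j}G_{2j}^{-1}$ is diagonal and invertible. By~\eqref{eq:decode}, they meet only in $0$. Hence
\begin{equation}\label{eq:count}
2(M_1-r)=2\dim\mathcal Z=\dim(\mathcal Z_1+\mathcal Z_2)\le|\supp\mathcal Z|\stackrel{\eqref{eq:support}}{\le}r,
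\end{equation}
that is, $r\ge\frac23M_1$.

At $\Rx_2$, condition~\eqref{eq:decode} says that the three spaces $G_{21}\mathcal U_{21}$, $G_{22}\mathcal U_{22}$, and $\mathcal R_1+\mathcal R_2$ form a direct sum in $\mathbb C^n$. Thus $M_2+r\le n$. This gives the first of the inequalities
\begin{equation}
\tfrac23M_1+M_2\le n,\qquad M_1+\tfrac23M_2\le n,
\end{equation}
and exchanging the receivers gives the second. Adding them yields $M_1+M_2\le\frac65n$ for every $n$. Therefore $\DoF\le\frac65$. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:support}}\label{sec:lemma}

Write $g_j(t)$ for the $t$-th diagonal entry of $G_j$, and $\vec v_j(t)^\top$ for the $t$-th row of $V_j$. For $0\le t\le n$, define
\[
\mathcal K_t=\big\{(\vec x_1,\vec x_2):\ G_1V_1\vec x_1\text{ and }G_2V_2\vec x_2\text{ agree in their first $t$ entries}\big\}.
\]
The chain $\mathcal K_0\supseteq\mathcal K_1\supseteq\dots\supseteq\mathcal K_n$ ends in the null space of $[\,G_1V_1\ \ {-G_2V_2}\,]$, whose codimension is $\dim(\mathcal R_1+\mathcal R_2)$. So $\mathcal K_t\ne\mathcal K_{t-1}$ for at most $\dim(\mathcal R_1+\mathcal R_2)$ values of $t$.

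Call $t$ \emph{active} if some pair $(\vec x_1,\vec x_2)\in\mathcal K_{t-1}$ has $\vec v_1(t)^\top\vec x_1\ne0$. Every vector in $\mathcal R_1\cap\mathcal R_2$ equals $G_1V_1\vec x_1$ for some $(\vec x_1,\vec x_2)\in\mathcal K_n\subseteq\mathcal K_{t-1}$, so every $t\in\supp(\mathcal R_1\cap\mathcal R_2)$ is active. It remains to show that, almost surely, $\mathcal K_t\ne\mathcal K_{t-1}$ for every active $t$.

Fix $t$, and condition on all gains in $\mathcal G^t$ other than $g_1(t)$. They determine $\mathcal K_{t-1}$, $\vec v_1(t)$, and $\vec v_2(t)$, and hence whether $t$ is active. If it is, fix a pair $(\vec x_1,\vec x_2)\in\mathcal K_{t-1}$ with $\vec v_1(t)^\top\vec x_1\neq0$. This pair stays in $\mathcal K_t$ only if
\[
g_1(t)=g_2(t)\,\frac{\vec v_2(t)^\top\vec x_2}{\vec v_1(t)^\top\vec x_1}.
\]
The right side is fixed by the conditioning, while $g_1(t)$ is independent of the conditioning and continuously distributed. So the event that $t$ is active and $\mathcal K_t=\mathcal K_{t-1}$ has probability zero. A union bound over $t=1,\dots,n$ completes the proof of the lemma, and with it that of Theorem~\ref{thm:main}. \hfill$\blacksquare$

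\begin{remark}
The Rank Ratio Inequality~\cite[Lemma~1]{LAS}, which assumes no decodability, follows from the same count. For any linear strategy, let $r_k=\rank[\,G_{k1}V_{11}\ \ G_{k2}V_{12}\,]$ and $w=\dim(G_{11}\mathcal U_{11}\cap G_{12}\mathcal U_{12})$, and define $\mathcal Z,\mathcal Z_1,\mathcal Z_2$ as in Section~\ref{sec:converse}. Both $r_1+w$ and $r_2+\dim\mathcal Z$ equal $\dim\mathcal U_{11}+\dim\mathcal U_{12}$, and $\dim(\mathcal Z_1\cap\mathcal Z_2)\le w$. Hence, almost surely,
\[
2(r_1-r_2)=2\dim\mathcal Z-2w\le\dim(\mathcal Z_1+\mathcal Z_2)\le|\supp\mathcal Z|\le r_2,
\]
which is $r_1\le\frac32r_2$.
\end{remark}

\section{The Three-User Interference Channel with Delayed CSIT}

The second theorem of~\cite{LAS} follows in the same way. There are now three transmitters and three receivers, with the same assumptions on the gains and on CSIT. Transmitter $\Tx_j$ sends $m_j$ symbols to $\Rx_j$ only, through a precoding matrix with column span $\mathcal U_j$. Decodability means that $G_{jj}\mathcal U_j$ has dimension $m_j$ and meets $\sum_{i\ne j}G_{ji}\mathcal U_i$ only in $0$. The quantity $\DoF$ is defined as before.

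\begin{theorem}[Lashgari, Avestimehr, and Suh~\cite{LAS}]
The three-user interference channel with delayed CSIT has $\DoF\le\frac97$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:support} at $\Rx_1$, with $\mathcal Z=G_{12}\mathcal U_2\cap G_{13}\mathcal U_3$ and $r=\dim(G_{12}\mathcal U_2+G_{13}\mathcal U_3)$. The copies $G_{2j}G_{1j}^{-1}\mathcal Z\subseteq G_{2j}\mathcal U_j$, $j=2,3$, meet only in $0$, by decodability at $\Rx_2$. As in~\eqref{eq:count}, we get $2(m_2+m_3-r)\le r$ almost surely. Decodability at $\Rx_1$ gives $m_1+r\le n$, so
\[
m_1+\tfrac23(m_2+m_3)\le n .
\]
Adding the three cyclic versions of this inequality yields $\frac73(m_1+m_2+m_3)\le3n$.
\end{proof}

\section{Concluding Remarks and Future Directions}

We obtained the $\frac65$ bound by estimating one number, the size of the support of the aligned interference, from both sides. The optimal scheme meets both estimates: for three symbols it aligns one dimension, supported on two timeslots. The proof of Lemma~\ref{lem:support} uses the unpredictability of only one of the two gains into a receiver. Theorem~\ref{thm:main} therefore remains true if, for example, the transmitters learn $g_{11}(t)$ and $g_{22}(t)$ without delay.

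Our argument relies on linearity, and it does not address the conjecture in~\cite{LAS} that $\frac65$ also bounds nonlinear schemes. An entropic counterpart of Lemma~\ref{lem:support} would be one way to approach that conjecture. Another question is whether a count of this kind can shorten the multiple-antenna converse of~\cite{KA}, where the channel matrices are only block diagonal and need not be invertible.

\end{document}
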